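\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
\newcommand{\sll}{\widehat{\mathfrak{sl}_\ell}}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\rot}{\rightsquigarrow}
\newcommand{\bd}{\bullet}

\title{Ribbons and the $\mathfrak{sl}_\infty$-crystal of higher level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

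\begin{document}

\begin{abstract}
Gerber and Norton described the arrows of the $\slinf$-crystal of a level $\ell$ Fock
space in terms of the fore and aft periods of an abacus, and deduced a formula for the
position of a vertex in its component. We give a short proof that starts from the
definition of the crystal. Once the abacus is extended to a periodic subset of the plane,
an arrow is the rotation of a ribbon by one step, and its compatibility with the two
affine crystals comes from a single cancellation in a signature word. The position of a
vertex is the partition that records how loops of beads interlace with loops of spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix integers $e,\ell\geq2$. The level $\ell$ Fock spaces have bases indexed by charged
$\ell$-partitions, or equivalently by abaci with $\ell$ rows. The set of these abaci
carries three commuting crystals: the $\sle$-crystal, its level-rank dual the
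$\sll$-crystal, and the $\slinf$-crystal, which comes from a Heisenberg algebra
\cite{ShanVasserot}, \cite{Losev}, \cite{Gerber1}. Every component of the
$\slinf$-crystal is a copy of the Young graph, so each abacus has a \emph{position} in
its component, which is a partition. The size of this partition is one of the two
integers that determine the support of the corresponding simple module of a cyclotomic
rational Cherednik algebra \cite{Losev}.

The $\slinf$-crystal is defined explicitly on the abaci that are highest weight for both
affine crystals, and is transported to all other abaci by Kashiwara operators. Gerber and
Norton found a rule that avoids this transport. It involves two sequences of sets of $e$
beads, the fore periods and the aft periods, which we recall in
Definition~\ref{def:periods}.

\medskip
\textbf{Theorem A} (\cite[Theorem A]{GN})\textbf{.} Let $\cA$ and $\cA'$ be $\ell$-abaci.
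\begin{enumerate}
\item[(a)] The $\slinf$-crystal has an arrow $\cA\to\cA'$ exactly when, for some $k$,
shifting the $k$'th fore period of $\cA$ one unit to the right produces $\cA'$ and the
shifted period is the $k$'th aft period of $\cA'$. This arrow adds a box to row $k$ of
the position.
\item[(b)] The position of $\cA$ has $k$'th part $\alpha_k+\alpha_{k+1}+\cdots$, where
$\alpha_m$ is the number of times in succession that the move in (a) can be undone with
index $m$, starting from $\cA$.
\end{enumerate}
\medskip

The purpose of this paper is to give a simpler proof. Extend the abacus to a subset of
$\Z^2$ invariant under translation by $(e,\ell)$. A \emph{ribbon} is an invariant path of
cells that goes right and up. It is \emph{addable} if the path goes right from each of
its beads and up from each of its spaces. To \emph{rotate} the ribbon is to move the
content of each of its cells one step along the path. We prove Theorem A together with
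the following statement, in which neither aft periods nor iteration appear.

\medskip
\textbf{Theorem B.}
\begin{enumerate}
\item[(a)] The arrows of the $\slinf$-crystal are the rotations of addable ribbons.
\item[(b)] Let $N_k$ be the rightmost column occupied by the $k$'th fore period of $\cA$.
The $k$'th part of the position of $\cA$ is the largest number of pairwise disjoint
sequences of spaces $(\gamma_1,1),\dots,(\gamma_\ell,\ell)$ with
$\gamma_1\leq\dots\leq\gamma_\ell\leq\min(\gamma_1+e,N_k)$.
\end{enumerate}
\medskip

Parts (a) of the two theorems are Theorem~\ref{thm:arrows}, and parts (b) are
Theorem~\ref{thm:position}. In the plane, fore and aft periods are simply lowest and
highest loops of beads. Such a loop cannot cross a loop of spaces, and the order in which
the two kinds of loops occur defines a partition, to which each rotation adds a box.
Rotation commutes with the $\sle$-crystal by a calculation in two columns, and with the
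$\sll$-crystal by symmetry. These facts identify the graph of rotations with the
$\slinf$-crystal.

\subsection*{Relation to previous work}
The proof in \cite{GN} starts from Gerber's theorem on good vertical strips
\cite[Theorem 5.11]{Gerber2}, which already says that the Heisenberg crystal operators
move fore periods on an arbitrary abacus. It then studies how the sets called vessels
behave under a shift, and compares two factorizations of a Heisenberg operator. We use
neither that theorem nor any lemma of \cite{GN}. Our inputs are the signature rule for
the $\sle$-crystal and Gerber's definition of the $\slinf$-crystal \cite{Gerber1}. As in
\cite{GN}, the interpretation in terms of Cherednik algebras rests on the agreement of
this definition with Losev's \cite[Theorem 7.6]{Gerber1}, which we do not reprove.

Several ingredients have precedents. Periods are due to Jacon and Lecouvey \cite{JL}.
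Tingley \cite{Tingley} related a class of abaci to cylindric plane partitions, obtained
level-rank duality from a symmetry of the cylinder, and constructed operators on these
abaci that commute with the affine crystal; his model is the closest to ours. Ribbons
that wind around a cylinder are familiar from cylindric shapes \cite{Postnikov}. Our
loops resemble the streams and channels of the affine Robinson--Schensted correspondence
\cite{CPY}, \cite{KwonLee}, and Theorem B(b) is in the spirit of Greene's theorem
\cite{Greene} and its cylindric version in \cite{IMS}. The two-column calculation is of
the kind that underlies the double crystals of binary matrices \cite{vanLeeuwen},
\cite{GerberLecouvey}. To our knowledge Theorem B is new, except that for $\ell=2$ the
resulting description of the sources is in \cite[Section 6.4]{GN}.

\section{Abaci and their three crystals}

\subsection{Abaci in the plane}
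An \emph{$\ell$-abacus} is a subset $\cA$ of $\Z\times\{1,\dots,\ell\}$ that contains the
cell $(\beta,j)$ for $\beta\ll0$ and does not contain it for $\beta\gg0$. Here $\beta$ is
the column and $j$ is the row, and rows are numbered upwards. Cells in $\cA$ are
\emph{beads} and the others are \emph{spaces}. The abacus of the $\ell$-partition
$(\lambda^1,\dots,\lambda^\ell)$ with charge $(s_1,\dots,s_\ell)$ has the beads
$(\lambda^j_k+s_j-k+1,\,j)$, $k\geq1$. Thus the part encoded by a bead is the number of
spaces to its left in its row.

We identify $\cA$ with the unique subset of $\Z^2$ that agrees with $\cA$ in rows
$1,\dots,\ell$ and is invariant under translation by $(e,\ell)$. Any change made to a
cell is also made to its translates. The function $w(\beta,j)=\ell\beta-ej$ is invariant,
and an invariant set is an abacus exactly when all cells with $w\ll0$ are beads and all
cells with $w\gg0$ are spaces. In particular, every column has a lowest bead and is full
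from some row upwards.

The \emph{dual} of $\cA$ is
\[
\cA^*=\{(j,\beta)\mid(\beta,j)\notin\cA\}.
\]
It is an $e$-abacus, with the roles of $e$ and $\ell$ exchanged. Up to a translation of
the dual charge, $\cA\mapsto\cA^*$ is the level-rank duality of
\cite[Section 3.3]{Gerber1}. There it is performed in two steps: reflect each
$e\times\ell$ block of the abacus in its antidiagonal, then make a half-turn and exchange
beads with spaces. The word ``dually'' will mean that we apply a statement to $\cA^*$.

\subsection{The $\sle$- and $\sll$-crystals}\label{sec:signature}
Let $i\in\Z/e\Z$ and choose a column $c\equiv i \bmod e$. Read columns $c$ and $c+1$ row
by row downwards, starting from a row above which both are full. In each row, write $-$
if there is a bead in column $c+1$, and then write $+$ if there is a bead in column $c$.
Cancel adjacent pairs $-+$ until none is left. The operator $\tf_i$ moves the bead of the
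last surviving $+$ one unit to the right, and $\te_i$ moves the bead of the first
surviving $-$ one unit to the left. If the required sign does not exist, the result is
$0$.

This is the usual rule for the $\sle$-crystal \cite{JMMO}, \cite{FLOTW}. Indeed, a row
with two beads contributes nothing, and the other signs list the addable and removable
$i$-nodes by increasing content and, for equal contents, by decreasing component. The
operators of the $\sll$-crystal are given by the same rule applied to $\cA^*$. By a
\emph{Kashiwara operator} we mean a raising or lowering operator of either crystal.

An abacus is \emph{doubly highest weight} if all raising operators of both crystals send
it to $0$. Every abacus can be brought to such an abacus by raising operators. To see
this, sum $|w|$ over the beads with $w>0$ and the spaces with $w\leq0$ in rows
$1,\dots,\ell$. A raising operator moves a bead one unit left or one unit up, so it
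lowers this nonnegative integer by $\ell$ or by $e$.

\subsection{The $\slinf$-crystal}
The beads in rows $1,\dots,\ell$ of a doubly highest weight abacus are partitioned into
\emph{periods} \cite{JL}. The first period consists of the lowest bead in each of the $e$
rightmost nonempty columns, and the $k$'th is found in the same way after deleting the
first $k-1$.

\begin{definition}[{\cite[Section 6]{Gerber1}, see also \cite[Section 3.3]{Gerber2}}]
\label{def:crystal}
The \emph{position} $\kappa(\cA)$, which is a partition, and the operators
$\Upsilon_k^+$, $k\geq1$, are determined by the following conditions.
\begin{enumerate}
\item[(H1)] If $\cA$ is doubly highest weight, then $\kappa_k(\cA)$ is the part encoded
by each bead of the $k$'th period. If $\kappa(\cA)$ has an addable box in row $k$, then
$\Upsilon_k^+$ shifts this period one unit to the right. Otherwise $\Upsilon_k^+\cA=0$.
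\item[(H2)] For each Kashiwara operator $g$ we have $\Upsilon_k^+g=g\Upsilon_k^+$, and
$\kappa(g\cA)=\kappa(\cA)$ whenever $g\cA\neq0$.
\end{enumerate}
The \emph{$\slinf$-crystal} is the graph with arrows $\cA\to\Upsilon_k^+\cA$ for
$\Upsilon_k^+\cA\neq0$.
\end{definition}

The notation $\Upsilon_k^+$ is that of \cite{GN}. Gerber states the definition using
operators $\tilde b_{\pm\sigma}$, which commute with the Kashiwara operators and shift
the $k$'th period of a doubly highest weight abacus by $\pm\sigma_k$. In his notation
$\Upsilon_k^+=\tilde b_\eta\tilde b_{-\kappa}$, where $\eta$ is $\kappa$ with a box added
in row $k$. By Section~\ref{sec:signature}, at most one system $(\kappa,\Upsilon_k^+)$
satisfies (H1) and (H2). It therefore suffices to construct one.

\section{The arrows of the $\slinf$-crystal}

\subsection{Fore periods, aft periods, and loops}

\begin{definition}[{\cite[Definitions 3.1 and 3.5]{GN}}]\label{def:periods}
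In this definition only rows $1,\dots,\ell$ are used. A bead $(\beta,j)$ is
\emph{larger} than $(\beta',j')$ if $\beta>\beta'$, or if $\beta=\beta'$ and $j<j'$. A
\emph{quasiperiod} is a sequence of beads $(\beta,j_1),(\beta-1,j_2),\dots,
(\beta-e+1,j_e)$ with $j_1\geq\dots\geq j_e$. Quasiperiods are compared
lexicographically.

The \emph{fore period} $P_k$ is the largest quasiperiod that is smaller than, and
disjoint from, each of $P_1,\dots,P_{k-1}$. Let $N_k$ be the column of its first bead. A
bead in no fore period is \emph{free}. The \emph{vessel} $V_k$ consists of $P_k$ and the
free beads $(\beta,j)$ with $N_{k+1}-e<\beta\leq N_k$ such that:
\begin{enumerate}
\item[(a)] $(\beta,j)$ is higher than the bead of $P_k$ in column $\beta$, if there is
one;
\item[(b)] $(\beta,j)$ is lower than the bead of $P_{k+1}$ in column $\beta$, if there is
one;
\item[(c)] if $\beta\leq N_k-e$, then $V_k$ has a bead in column $\beta+1$.
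\end{enumerate}
The \emph{aft period} $Q_k$ is the smallest quasiperiod contained in $V_k$.
\end{definition}

A \emph{loop} is a weakly increasing function $L\colon\Z\to\Z$ with
$L(\beta+e)=L(\beta)+\ell$. We identify it with the set of cells $(\beta,L(\beta))$, and
call it a \emph{bead loop} if these are all beads. We write $L\leq M$ or $L<M$ if the
inequality holds in every column. The translates of $L$ one unit to the right and to the
left are
\[
L^+(\beta)=L(\beta-1),\qquad L^-(\beta)=L(\beta+1).
\]

A loop meets rows $1,\dots,\ell$ in exactly $e$ consecutive columns, so restriction to
these rows identifies bead loops with quasiperiods. If $L\leq M$ and $L\neq M$, then $L$
is the larger quasiperiod: either its first bead is further right, or the two occupy the
same columns and $L$ is lower where they first differ. Bead loops are closed under
pointwise minimum and maximum. Hence there is a lowest bead loop strictly above any given
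loop, and a highest one strictly below it if there is any.

\begin{lemma}\label{lem:dictionary}
Put $P_0=-\infty$. Then $P_k$ is the lowest bead loop $>P_{k-1}$, and $Q_k$ is the
highest bead loop $<P_{k+1}$. Moreover $Q_k\geq P_k$, and $Q_k$ meets $P_k$.
\end{lemma}

\begin{proof}
Suppose the first claim holds for $P_1,\dots,P_{k-1}$. A bead loop disjoint from all of
these is $\geq P_1$, hence $>P_1$, hence $\geq P_2$, and so on, so it is $>P_{k-1}$. The
lowest bead loop $>P_{k-1}$ is therefore $P_k$.

Let $Q$ be the highest bead loop $<P_{k+1}$. Then $Q\geq P_k$, and $Q$ meets $P_k$, since
otherwise $Q\geq P_{k+1}$. Every bead $(\beta,j)$ of $V_k$ has $j<P_{k+1}(\beta)$, by (b)
if $\beta\leq N_{k+1}$ and because $P_{k+1}(\beta)>\ell$ if not. So every quasiperiod in
$V_k$ is $\leq Q$ as a loop, and it remains to show that the quasiperiod $Q$ lies in
$V_k$. A bead $(\beta,j)$ of it that is not on $P_k$ has
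$P_k(\beta)<j<P_{k+1}(\beta)$ and $1\leq j\leq\ell$. It is thus free, lies in the
required range of columns, and satisfies (a) and (b). As $Q$ meets $P_k$, its first bead
is in a column $>N_k-e$, so (c) follows by induction along $Q$.
\end{proof}

A \emph{space loop} of $\cA$ is the reflection of a bead loop of $\cA^*$. Explicitly, it
is a set of spaces $(H(j),j)$, $j\in\Z$, where $H$ is weakly increasing and
$H(j+\ell)=H(j)+e$. Let $H_1,H_2,\dots$ be the reflections of the fore periods of
$\cA^*$. Thus $H_1$ is the leftmost space loop, and $H_t$ is the leftmost one strictly to
the right of $H_{t-1}$.

A cell outside a loop of either kind lies \emph{above} it if it is weakly northwest of
one of its cells, and \emph{below} it if it is weakly southeast of one. Exactly one of
these holds: $(\beta,j)$ is above a bead loop $L$ when $j>L(\beta)$, and above a space
loop $H$ when $\beta<H(j)$. Duality exchanges above and below.

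\begin{lemma}\label{lem:nocrossing}
Let $L,M$ be bead loops and $H$ a space loop of the same abacus.
\begin{enumerate}
\item Either all of $L$ is above $H$ and all of $H$ is below $L$, or the reverse holds.
\item If $H$ is above $L$ and below $M$, then $L<M^+$, or equivalently $L^-<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We never have $\beta=H(L(\beta))$, as a bead is not a space. If
$\beta<H(L(\beta))$, then $\beta+1\leq H(L(\beta+1))$, and so
$\beta+1<H(L(\beta+1))$. By periodicity, all of $L$ is on one side of $H$. Dually, all of
$H$ is on one side of $L$, and the two sides are opposite by definition.

(2) We have $H(L(\beta+1))<\beta+1\leq H(M(\beta))$, so $L(\beta+1)<M(\beta)$.
\end{proof}

\begin{definition}\label{def:theta}
The partition $\theta(\cA)$ has a box in row $k$ and column $t$ if and only if $H_t$ is
above $P_k$.
\end{definition}

These boxes form a Young diagram, because $P_k$ rises with $k$ and $H_t$ moves right with
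$t$. The diagram is finite: for large $k$ there is no space above $P_k$, and dually for
large $t$ there is no bead below $H_t$. By definition, $\theta(\cA^*)$ is the transpose
of $\theta(\cA)$.

\subsection{Ribbons}

\begin{definition}
The \emph{ribbon} with \emph{upper edge} a loop $P$ and \emph{lower edge} $P^+$ is
\[
R=\{(\beta,j)\mid P(\beta-1)\leq j\leq P(\beta)\}.
\]
It is \emph{addable} for $\cA$ if $\cA\cap R=P$, and \emph{removable} if
$\cA\cap R=P^+$. To \emph{rotate} an addable ribbon is to replace the beads $P$ by $P^+$.
We write $\cA\rot\cA'$ if $\cA'$ is obtained from $\cA$ in this way.
\end{definition}

The ribbons are the invariant paths of cells going right and up. The cells of $P$ are
those followed by a step to the right, and the cells of $P^+$ are those preceded by one.
So this definition agrees with the one in the introduction. Duality exchanges the two
kinds of steps and also exchanges beads with spaces. Hence
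\[
\cA\rot\cA'\quad\Longleftrightarrow\quad\cA^*\rot\cA'^*.
\]
We define above and below for ribbons as for loops. From now on, a prime marks the loops
attached to $\cA'$.

\begin{lemma}\label{lem:rotation}
Let $\cA\rot\cA'$ be the rotation of a ribbon $R$ with upper edge $P$. Then there is a
$k$ such that $P=P_k$ and $P^+=Q'_k$. For $a\neq k$ we have $P'_a=P_a$, and this loop is
below $R$ if $a<k$ and above $R$ if $a>k$.
\end{lemma}

\begin{proof}
The rightmost cells of the rows of $R$ form the space loop $R\setminus P$ of $\cA$, and
the leftmost cells form the space loop $R\setminus P^+$ of $\cA'$. By
Lemma~\ref{lem:nocrossing}(1),
\begin{itemize}
\item a bead loop of $\cA$ is either below $R$ or $\geq P$;
\item a bead loop of $\cA'$ is either above $R$ or $\leq P^+$.
\end{itemize}
Also, $\cA$ and $\cA'$ have the same bead loops below $R$, and the same ones above $R$.

Let $P_1,\dots,P_{k-1}$ be the fore periods of $\cA$ that are below $R$. By
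Lemma~\ref{lem:dictionary}, $P_k=P$ and $P'_a=P_a$ for $a<k$. It follows that
$P'_k\leq P^+$. The loop $P'_k$ meets $P^+$, for otherwise it would be a bead loop of
$\cA$ strictly between $P_{k-1}$ and $P_k$. So the bead loops of $\cA'$ that are $>P'_k$
are exactly those above $R$, and these are the bead loops of $\cA$ that are $>P_k$. Hence
$P'_a=P_a$ for $a>k$. Finally, a bead loop of $\cA'$ that is $<P'_{k+1}$ is not above
$R$, so it is $\leq P^+$. Thus $Q'_k=P^+$.
\end{proof}

\begin{lemma}\label{lem:room}
If $P_{k-1}<P_k^+$, then the ribbon with upper edge $P_k$ is addable. If
$Q_k^-<P_{k+1}$, then the ribbon with lower edge $Q_k$ is removable.
\end{lemma}

\begin{proof}
Suppose the first ribbon contains a bead $(\beta,j)$ with
$P_k(\beta-1)\leq j<P_k(\beta)$. Lowering $P_k(\beta)$ to $j$ gives a bead loop that is
still $>P_{k-1}$. Suppose the second contains a bead $(\beta,j)$ with
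$Q_k(\beta)<j\leq Q_k(\beta+1)$. Raising $Q_k(\beta)$ to $j$ gives a bead loop that is
still $<P_{k+1}$. Both conclusions contradict Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{proposition}\label{prop:boxes}
\hfill
\begin{enumerate}
\item Rotating an addable ribbon with upper edge $P_k$ adds a box to row $k$ of $\theta$.
\item If $\theta(\cA)$ has an addable box in row $k$, then the ribbon with upper edge
$P_k$ is addable.
\item If $\theta(\cA)$ has a removable box in row $k$, then there is a rotation
$\cB\rot\cA$ that adds this box.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call the ribbon $R$. By Lemma~\ref{lem:rotation} and its dual, $R\setminus P_k=H_t$
for some $t$, and the loops $P_a$ with $a\neq k$ and $H_u$ with $u\neq t$ are unchanged
and each lie on one side of $R$. The loops $P_k,P'_k,H_t,H'_t$ all meet $R$, by the last
claim of Lemma~\ref{lem:dictionary}. By Lemma~\ref{lem:nocrossing}(1), the relative
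position of $P_a$ and $H_u$ is therefore unchanged unless $(a,u)=(k,t)$. Before the
rotation, $H_t$ is below $P_k$. After it, $P'_k\leq P_k^+$, and dually $H'_t$ is weakly
to the left of $R\setminus P_k^+$, which is above $P_k^+$. So $H'_t$ is above $P'_k$.

(2) Either $k=1$, or some $H_t$ is above $P_{k-1}$ and below $P_k$. Apply
Lemmas~\ref{lem:nocrossing}(2) and~\ref{lem:room}.

(3) Some $H_t$ is above $P_k$ and below $P_{k+1}$. It is above $Q_k$ as well, since $Q_k$
meets $P_k$. By the same two lemmas, the ribbon with lower edge $Q_k$ is removable.
Rotating it backwards gives $\cB\rot\cA$. The aft periods of $\cA$ are distinct, so
Lemma~\ref{lem:rotation} and (1) show that the box added is in row $k$.
\end{proof}

\subsection{Ribbons and Kashiwara operators}

\begin{proposition}\label{prop:commute}
Let $g$ be a Kashiwara operator.
\begin{enumerate}
\item If $\cA\rot\cA'$, then either $g\cA=g\cA'=0$, or both are nonzero and
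$g\cA\rot g\cA'$.
\item If $g\cA\neq0$, then $\theta(g\cA)=\theta(\cA)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Duality preserves $\rot$ and transposes $\theta$, so we may assume that $g$ is $\te_i$ or
$\tf_i$, acting on columns $c$ and $c+1$.

(1) Let $P$ be the upper edge of the ribbon, and put $p=P(c-1)$, $q=P(c)$, $r=P(c+1)$.
The ribbon occupies rows $[p,q]$ of column $c$ and rows $[q,r]$ of column $c+1$. Outside
rows $[p,r]$, these two columns are the same in $\cA$ and $\cA'$. Let $z_0<\dots<z_n=q<
\dots<z_d$ list the rows in $[p,q)$ with a bead in column $c+1$, the row $q$, and the
rows in $(q,r]$ with a bead in column $c$. Within rows $[p,r]$, the beads and the word
they contribute are as follows.
\[
\begin{array}{c|c|c|c}
 & \text{column }c & \text{column }c+1 & \text{word}\\ \hline
\cA & z_n,\dots,z_d & z_0,\dots,z_{n-1},\,r & ({-}{+})\;{+}^{d-n}\;{-}^{n}\\
\cA' & p,\,z_{n+1},\dots,z_d & z_0,\dots,z_n & {+}^{d-n}\;{-}^{n}\;({-}{+})
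\end{array}
\]
After cancelling the bracketed pairs, the whole words of $\cA$ and $\cA'$ are equal. So
$g$ kills both abaci or neither, and it selects the same letter in both. If this letter
comes from a row outside $[p,r]$, then $g$ does not touch the ribbon and the claim
follows.

Otherwise, for $0\leq m\leq d$ let $\cA_m$ and $\cA'_m$ be the abaci obtained by writing
$m$ for $n$ in the table. Then $\cA_m\rot\cA'_m$, the upper edge being $P$ with its value
at $c$ changed to $z_m$. If $g=\tf_i$, the selected letter is the last $+$ of
${+}^{d-n}{-}^n$. It lies in row $z_n$ for $\cA$ and in row $z_{n+1}$ for $\cA'$, so
$(g\cA,g\cA')=(\cA_{n+1},\cA'_{n+1})$. If $g=\te_i$, it is the first $-$. This lies in
row $z_{n-1}$ for $\cA$ and in row $z_n$ for $\cA'$, so
$(g\cA,g\cA')=(\cA_{n-1},\cA'_{n-1})$. This proves (1). Note that in every case the new
upper edge agrees with $P$ in column $c+1$.

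(2) We use induction on $|\theta(\cA)|$. By Proposition~\ref{prop:boxes},
$\theta(\cA)=\emptyset$ exactly when no rotation ends at $\cA$. By (1), applied to the
Kashiwara operator inverse to $g$, this property passes to $g\cA$.

If $\theta(\cA)\neq\emptyset$, choose $\cB\rot\cA$. Then $g\cB\rot g\cA$, and
$\theta(g\cB)=\theta(\cB)$ by induction. Order the addable ribbons of $\cB$ by the height
of their upper edges in column $c+1$. By Lemma~\ref{lem:rotation} and
Proposition~\ref{prop:boxes}, they correspond bijectively and in order to the addable
boxes of $\theta(\cB)$, ordered by row. The same holds for $g\cB$. The proof of (1) gives
a strictly increasing map from the addable ribbons of $\cB$ to those of $g\cB$. The two
sets have the same finite size, so this map sends the $m$'th ribbon to the $m$'th. Hence
$\cB\rot\cA$ and $g\cB\rot g\cA$ add the same box.
\end{proof}

\subsection{The rule}
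As in \cite{GN}, a quasiperiod $P$ of $\cA$ can be \emph{shifted to the right} if $P^+$
is disjoint from $\cA\setminus P$, and the result is $(\cA\setminus P)\cup P^+$. Shifts
to the left are defined in the same way. The equivalence of (1), (2) and (3) below is
\cite[Theorem 3.14]{GN}.

\begin{theorem}\label{thm:arrows}
The position of an $\ell$-abacus $\cA$ is $\theta(\cA)$. For $\ell$-abaci $\cA,\cA'$ and
$k\geq1$, the following are equivalent.
\begin{enumerate}
\item $\cA'=\Upsilon_k^+\cA$.
\item (\emph{Downstream.}) Shifting $P_k$ to the right turns $\cA$ into $\cA'$ and $P_k$
into $Q'_k$.
\item (\emph{Upstream.}) Shifting $Q'_k$ to the left turns $\cA'$ into $\cA$ and $Q'_k$
into $P_k$.
\item The ribbon with upper edge $P_k$ is addable for $\cA$, and rotating it gives
$\cA'$.
\end{enumerate}
In particular, the arrows of the $\slinf$-crystal are exactly the rotations.
\end{theorem}

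\begin{proof}
Both (2) and (3) say that $Q'_k=P_k^+$ and $\cA\setminus P_k=\cA'\setminus Q'_k$. By
Lemma~\ref{lem:rotation}, (4) implies (2). Conversely, assume (2). The loops
$P'_1<\dots<P'_{k-1}$ are below $Q'_k=P_k^+$, where $\cA$ and $\cA'$ agree, so they are
bead loops of $\cA$. Hence $P_{k-1}\leq P'_{k-1}<P_k^+$, and Lemma~\ref{lem:room} gives
(4).

Let $\varphi_k\cA$ be the abacus $\cA'$ of (4), or $0$ if the ribbon is not addable. It
remains to check that $(\theta,\varphi_k)$ satisfies Definition~\ref{def:crystal}. By
Proposition~\ref{prop:boxes}, $\varphi_k\cA\neq0$ exactly when $\theta(\cA)$ has an
addable box in row $k$, and then $\cA\rot\varphi_k\cA$ is the only rotation from $\cA$
that adds this box. So (H2) follows from Proposition~\ref{prop:commute}.

For (H1), let $\cA$ be doubly highest weight. In each word of
Section~\ref{sec:signature}, every $-$ is cancelled by a later $+$. Hence the $k$'th
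lowest bead of column $c+1$ is at least as high as the $k$'th lowest bead of column $c$.
The $k$'th lowest beads of all the columns therefore form a loop, which is $P_k$ by
Lemma~\ref{lem:dictionary}. Its part in rows $1,\dots,\ell$ is the $k$'th period. Dually,
$H_t$ consists of the $t$'th leftmost space of every row. The number of spaces to the
left of a bead of $P_k$ is thus the number of $H_t$ above $P_k$, which is
$\theta_k(\cA)$. Since $\varphi_k$ shifts $P_k$ one unit to the right, (H1) holds.
\end{proof}

\begin{remark}
If $\cA$ is doubly highest weight, then so is $\cA'=\varphi_k\cA$ by
Proposition~\ref{prop:commute}. It has no free beads, so $P'_k=Q'_k=P_k^+$, while the
other periods are unchanged. Successive rotations therefore shift the periods exactly as
Gerber's operators $\tilde b_\sigma$ do. The proof also shows that operators satisfying
Definition~\ref{def:crystal} exist, a fact that we did not assume.
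\end{remark}

\section{The position of an abacus in its component}

Let $\alpha_k$ be the number of times in succession that the upstream move of
Theorem~\ref{thm:arrows}(3) can be made with index $k$, starting from $\cA$. The first
formula below is \cite[Theorem 4.1]{GN}.

\begin{theorem}\label{thm:position}
The position $\theta$ of $\cA$ satisfies $\theta_k=\sum_{m\geq k}\alpha_m$. Moreover,
$\theta_k$ is the largest number of pairwise disjoint sequences of spaces
$(\gamma_1,1),\dots,(\gamma_\ell,\ell)$ with
\[
\gamma_1\leq\dots\leq\gamma_\ell\leq\min(\gamma_1+e,\,N_k).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:arrows} and Proposition~\ref{prop:boxes}, the upstream move with
index $k$ is possible exactly when $\theta_k>\theta_{k+1}$, and it removes a box from row
$k$. So $\alpha_k=\theta_k-\theta_{k+1}$, which gives the first formula.

A space $(\gamma,\ell)$ is above $P_k$ exactly when $\gamma\leq N_k$. The sequences in
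the statement are therefore the space loops above $P_k$, restricted to rows
$1,\dots,\ell$. The loops $H_1,\dots,H_{\theta_k}$ are $\theta_k$ disjoint ones.
Conversely, suppose we are given $t$ disjoint space loops above $P_k$. Sorting their
cells in each row gives $t$ space loops above $P_k$, each strictly to the right of the
one before. The last is weakly to the right of $H_t$, so $t\leq\theta_k$.
\end{proof}

\begin{corollary}
An abacus is a source of the $\slinf$-crystal if and only if it has no spaces
$(\gamma_1,1),\dots,(\gamma_\ell,\ell)$ with
$\gamma_1\leq\dots\leq\gamma_\ell\leq\min(\gamma_1+e,N_1)$.
\end{corollary}

For $\ell=2$, choosing such a pair of spaces with $\gamma_2-\gamma_1$ minimal gives one
of the $e+1$ forbidden patterns of \cite[Section 6.4]{GN}.

\begin{example}
Take $e=\ell=2$ and the bipartition $((6,4,4,2,2,1),(5,5,5,3,3))$ with charge $(0,-1)$,
as in \cite[Example 4.2]{GN}. Here are rows $1$ to $3$ of its abacus, with the ribbon
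whose upper edge is $P_3$ in brackets.
\[
\begin{array}{c|cccccccccccccc}
3&\bd&\bd&\bd&\bd&\cdot&\bd&\cdot&[\bd]&[\bd]&[\,\cdot\,]&\cdot&\bd&\bd&\cdot\\
2&\bd&\bd&\cdot&\cdot&\cdot&\bd&\bd&[\,\cdot\,]&\cdot&\bd&\bd&\bd&\cdot&\cdot\\
1&\bd&\bd&\cdot&\bd&\cdot&[\bd]&[\bd]&[\,\cdot\,]&\cdot&\bd&\bd&\cdot&\cdot&\bd\\ \hline
 &-7&-6&-5&-4&-3&-2&-1&0&1&2&3&4&5&6
\end{array}
\]
We have $(N_1,N_2,\dots)=(4,3,-1,-1,-6,\dots)$, and the pairs $(H_t(1),H_t(2))$ are
\[
(-5,-5),\ (-3,-3),\ (0,0),\ (1,1),\ (4,5),\ \dots
\]
Counting the $t$ with $H_t(2)\leq N_k$ gives $\theta=(4,4,2,2)$, as found in \cite{GN}.
The addable ribbons have upper edges $P_1$, $P_3$ and $P_5$. Rotating the one shown
changes the first component to $(6,4,4,3,3,1)$ and the position to $(4,4,3,2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CPY}
M.~Chmutov, P.~Pylyavskyy and E.~Yudovina.
Matrix-ball construction of affine Robinson--Schensted correspondence.
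\emph{Selecta Math.} 24 (2018), 667--750.

\bibitem{FLOTW}
O.~Foda, B.~Leclerc, M.~Okado, J.-Y.~Thibon and T.~Welsh.
Branching functions of $A_{n-1}^{(1)}$ and Jantzen--Seitz problem for Ariki--Koike
algebras. \emph{Adv. Math.} 141 (1999), 322--365.

\bibitem{Gerber1}
T.~Gerber. Triple crystal action in Fock spaces.
\emph{Adv. Math.} 329 (2018), 916--954. Numbering as in arXiv:1601.00581.

\bibitem{Gerber2}
T.~Gerber. Heisenberg algebra, wedges and crystals.
\emph{J. Algebraic Combin.} 49 (2019), 99--124. Numbering as in arXiv:1612.08760.

\bibitem{GerberLecouvey}
T.~Gerber and C.~Lecouvey. Duality and bicrystals on infinite binary matrices.
\emph{Ann. Inst. H. Poincar\'e D} 10 (2023), 715--779.

\bibitem{GN}
T.~Gerber and E.~Norton. The $\slinf$-crystal combinatorics of higher level Fock spaces.
\emph{J. Comb. Algebra} 2 (2018), 103--145. Numbering as in arXiv:1704.02169.

\bibitem{Greene}
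C.~Greene. An extension of Schensted's theorem. \emph{Adv. Math.} 14 (1974), 254--265.

\bibitem{IMS}
T.~Imamura, M.~Mucciconi and T.~Sasamoto. Skew RSK dynamics: Greene invariants, affine
crystals and applications to $q$-Whittaker polynomials. arXiv:2106.11922.

\bibitem{JL}
N.~Jacon and C.~Lecouvey. A combinatorial decomposition of higher level Fock spaces.
\emph{Osaka J. Math.} 50 (2013), 897--920.

\bibitem{JMMO}
M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado. Combinatorics of representations of
$U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$. \emph{Comm. Math. Phys.} 136 (1991),
543--566.

\bibitem{KwonLee}
J.-H.~Kwon and H.~Lee. Affine RSK correspondence and crystals of level zero extremal
weight modules. arXiv:2203.00406.

\bibitem{vanLeeuwen}
M.~A.~A.~van Leeuwen. Double crystals of binary and integral matrices.
arXiv:math/0605420.

\bibitem{Losev}
I.~Losev. Supports of simple modules in cyclotomic Cherednik categories $\mathcal O$.
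arXiv:1509.00526.

\bibitem{Postnikov}
A.~Postnikov. Affine approach to quantum Schubert calculus.
\emph{Duke Math. J.} 128 (2005), 473--509.

\bibitem{ShanVasserot}
P.~Shan and E.~Vasserot. Heisenberg algebras and rational double affine Hecke algebras.
\emph{J. Amer. Math. Soc.} 25 (2012), 959--1031.

\bibitem{Tingley}
P.~Tingley. Three combinatorial models for $\widehat{\mathrm{sl}}_n$ crystals, with
applications to cylindric plane partitions. arXiv:math/0702062.

\end{thebibliography}

\end{document}
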